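\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,array,longtable}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Qb{\mathbb{Q}}
\newcommand\Cb{\mathbb{C}}
\newcommand\rr{\mathbf{r}}
\newcommand\om{\boldsymbol{\omega}}
\newcommand\Cs{\mathcal{C}}
\newcommand\orb[1]{\to\mathbf{#1}}

\title[Finite orbits for Painlev\'e VI]{Finite monodromy orbits of the sixth
Painlev\'e equation: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lisovyy and Tykhyy that lists the finite
orbits of the extended modular group $\bar\Lambda$ on $\Cb^3$ and underlies the
classification of algebraic Painlev\'e~VI solutions. The proof uses neither a
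computer nor the classification of vanishing sums of cosines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bar\Lambda$ be the kernel of reduction modulo $2$ in $PGL_2(\Zb)$. This
group is freely generated by three involutions $x,y,z$. For each
$\om=(\omega_X,\omega_Y,\omega_Z)\in\Cb^3$ it acts on $\Cb^3$ by
\begin{equation}\label{action}
\begin{aligned}
x(X,Y,Z)&=(\omega_X-X-YZ,\;Y,\;Z),\\
y(X,Y,Z)&=(X,\;\omega_Y-Y-XZ,\;Z),\\
z(X,Y,Z)&=(X,\;Y,\;\omega_Z-Z-XY).
\end{aligned}
\end{equation}
The number $\omega_4$ defined by the Fricke relation
\begin{equation}\label{fricke}
XYZ+X^2+Y^2+Z^2-\omega_XX-\omega_YY-\omega_ZZ=4-\omega_4
\end{equation}
is constant on each orbit.

Words of even length in $x,y,z$ describe the analytic continuation of solutions
of the sixth Painlev\'e equation \cite{DM,CL}, so algebraic solutions give finite
orbits. Such solutions were found by Dubrovin, Hitchin, Mazzocco, Andreev, Kitaev
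and Boalch; see the survey \cite{B}. Lisovyy and Tykhyy \cite[Theorem~1]{LT}
proved that the known list is complete: there are four families of orbits with at
most four points, the orbits on the Cayley cubic, and 45 exceptional orbits.
Their proof classifies the rational solutions of $\sum_{j\le n}\cos2\pi\varphi_j=0$
for $n\le6$, deduces bounds through a long case analysis, and then tests more
than $10^8$ configurations by computer.

Lam, Landesman and Litt \cite{LLL} later treated by Hodge theory, without a
computer, the Zariski dense representations with a local monodromy of infinite
order. The classification for more punctures by Bronstein and Maret \cite{BM}
takes the theorem of \cite{LT} as an input. We know of no other proof of the whole
theorem. One is given here; the statement is Theorem~\ref{main} in
Subsection~\ref{sslist}.

\medskip\noindent\textbf{Idea of the proof.}
Leave aside the four small families and the Cayley orbits. The lantern relation
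shows that every coordinate of every point has the form $2\cos\pi r$ with
$r\in\Qb$. A suborbit under two of the generators is an affine image of regular
$N$-gons, and we look only at one with the largest $N$. Its ellipse lies in the
square $[-2,2]^2$, and so do all its Galois conjugates. Averaging over the
conjugates shows that $N$ is prime or equal to $4$. Reduction modulo that prime
gives $N\le7$. There remain 38 suborbits. Each determines $\omega_Y$ and
$\omega_Z$, and at most two further steps along the orbit settle $\omega_X$
(Table~1).

\medskip
The notions of good and bad coordinates, the description of 2-colored suborbits
and the numbering of the orbits come from \cite{LT}. The orbits with at most four
points were also found in \cite{CL}. We reprove what we need of all this.
The closest predecessor of our Lemma~\ref{lantern} is an announcement of
Iwasaki \cite{I}. It states the same conclusion for orbits of at least seven
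points, based on a linear system like (\ref{linear}) below, whose derivation is
not included there, and on a computer check of 4096 matrices. We derive the
system by adapting the argument of Anderson--Moore and Vafa \cite{AM,V} for the
rationality of twists in conformal field theory. Galois conjugation is a familiar
tool in this subject \cite{LLL,BM}, and our use of it is modelled on Kronecker's
theorem about algebraic integers with small conjugates. Apart from elementary
facts on cyclotomic fields, the only results we quote are the classical statements
(F1)--(F3) of Subsection~\ref{ssmain}.

\section{Finite orbits of $\bar\Lambda$}

\subsection{Orbit graphs and symmetries}\label{ssgraph}
We may permute the three coordinates, or change the signs of two of them,
provided we do the same to $\om$. These 24 \emph{symmetries} send orbits to
orbits and preserve $\omega_4$. Orbits related by a symmetry are
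\emph{equivalent}.

Let $O$ be a finite orbit. Two distinct points of $O$ are \emph{neighbors} if a
generator exchanges them. The coordinate $X$ of a point is \emph{bad} if the point
is fixed by both $y$ and $z$, and \emph{good} otherwise; likewise for $Y$ and $Z$.
A point is good if its three coordinates are good. If $|O|>1$, a bad point has
exactly one bad coordinate and exactly one neighbor. Hence the good points form a
connected graph.

Let $\delta_X,\delta_Y,\delta_Z$ be the increments of the coordinates of
$\rr=(X,Y,Z)$ under $x,y,z$. By (\ref{action}),
\begin{equation}\label{bad}
x\rr\text{ is fixed by $y$ and $z$}\quad\Longleftrightarrow\quad
\delta_Y=\delta_XZ,\quad\delta_Z=\delta_XY.
\end{equation}

\begin{lem}\label{small}
Up to equivalence, the finite orbits with at most one good point are:
\begin{itemize}
\item[I.] a point $(X,Y,Z)$, with $\om=(2X+YZ,\,2Y+XZ,\,2Z+XY)$;
\item[II.] $(X',0,0)$, $(X'',0,0)$, with $X'\ne X''$ and $\om=(X'+X'',0,0)$;
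\item[III.] $(1,0,0)$, $(1,t,0)$, $(1,0,t)$, with $t\ne0$ and $\om=(2,t,t)$;
\item[IV.] $(1,1,1)$, $(t-2,1,1)$, $(1,t-2,1)$, $(1,1,t-2)$, with $t\ne3$ and
$\om=(t,t,t)$.
\end{itemize}
\end{lem}

\begin{proof}
Substitution shows that these are orbits. An orbit without good points is a single
point, or a pair of bad points exchanged by, say, $x$. In the second case
(\ref{bad}) gives $Y=Z=0$, which is type~II.

Suppose that $(X,Y,Z)$ is the only good point, with $\delta_Y,\delta_Z\ne0$. Its
neighbors are bad, so $\delta_Z=\delta_YX$ and $\delta_Y=\delta_ZX$. After a sign
change, $X=1$ and $\delta_Y=\delta_Z=\delta$. We also have
$\delta_X=\delta Z=\delta Y$. If $\delta_X=0$, then $Y=Z=0$, which is type~III.
Otherwise $\delta=\delta_XZ=\delta Z^2$, so $Y=Z=\pm1$, which is type~IV.
\end{proof}

A \emph{cosine} will mean a number $2\cos\pi r$ with $r\in\Qb$. A \emph{Cayley
orbit} is the orbit, for $\om=0$, of a point
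\begin{equation}\label{cayley}
\bigl(-2\cos\pi(r+s),\;2\cos\pi r,\;2\cos\pi s\bigr),\qquad r,s\in\Qb.
\end{equation}
It has $\omega_4=0$. It is finite, because $x,y,z$ replace $(r,s)$ by $(r,-s)$,
$(r+2s,-s)$, $(-r,s+2r)$. Conversely, if $\om=0$, $\omega_4=0$ and $Y,Z$ are
cosines, then solving (\ref{fricke}) for $X$ shows that the point has the form
(\ref{cayley}).

\emph{From now on $O$ is a finite orbit with at least two good points.}

\begin{lem}\label{field}
All coordinates of points of $O$ lie in the field generated by the good
coordinates.
\end{lem}

\begin{proof}
A bad point is the neighbor of a good point $\rr=(X,Y,Z)$; say it is $x\rr$. The
point $\rr$ also has a good neighbor, say $y\rr$. Then $\delta_Y\ne0$, and by
(\ref{bad}) the bad coordinate equals $X+\delta_Y/Z$.
\end{proof}

\subsection{2-colored suborbits}
Let $X$ be a good coordinate of $\rr_0=(X,w_0,w_1)\in O$. Define $w_j$ for
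$j\in\Zb$ by
\begin{equation}\label{rec}
w_{j-1}+w_{j+1}+Xw_j=\begin{cases}\omega_Y,&j\text{ odd},\\
\omega_Z,&j\text{ even}.\end{cases}
\end{equation}
Applying $y$ and $z$ in turn produces the points $\rr_1=(X,w_2,w_1)$,
$\rr_2=(X,w_2,w_3)$, and so on. Thus $\rr_j$ has the coordinates $w_j$ and
$w_{j+1}$, where even indices give values of $Y$ and odd indices give values of
$Z$. If $w_j$ is bad, then $w_{j-1}=w_{j+1}$.

\begin{lem}\label{sub}
We have $X=-\eta-\eta^{-1}$, where $\eta^2$ is a root of unity of order $N\ge2$,
and
\begin{equation}\label{sol}
w_j=c_j+a\eta^j+b\eta^{-j},\qquad(a,b)\ne(0,0).
\end{equation}
Here $c_j=c_Y$ for even $j$ and $c_j=c_Z$ for odd $j$, with
\begin{equation}\label{center}
(4-X^2)c_Y=2\omega_Y-X\omega_Z,\qquad(4-X^2)c_Z=2\omega_Z-X\omega_Y.
\end{equation}
The cycle of $zy$ through $\rr_0$ has length $N$.
\end{lem}

\begin{proof}
The sequence $e_j=w_{j+1}-w_{j-1}$ satisfies $e_{j-1}+e_{j+1}+Xe_j=0$. It is
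periodic because $O$ is finite, and nonzero because $X$ is good. So $\eta$ is a
root of unity. If $\eta=\pm1$, periodicity gives $e_{j+2}=e_j$, and then $(w_j)$
is unbounded. Hence $X\ne\pm2$, and (\ref{sol}) is the general solution of
(\ref{rec}). Finally, $zy$ sends $\rr_{2k}$ to $\rr_{2k+2}$.
\end{proof}

We call $N$ the \emph{length} of $X$ and of the suborbit. A good coordinate of
length $N$ equals $2\cos(\pi n/N)$ with $n$ prime to $N$. In particular its
absolute value is at most $2\cos(\pi/N)$.

\subsection{Main lemma}\label{ssmain}
Lemma~\ref{sub} says nothing about bad coordinates, and in types I--IV they can be
arbitrary. To control them we use representations.

Let $\Sigma$ be a sphere with four holes $\partial_1,\dots,\partial_4$. Let
$\gamma_X,\gamma_Y,\gamma_Z$ be the three curves of the lantern relation; they
separate the holes into pairs in the three possible ways. For
$\rho:\pi_1\Sigma\to SL_2(\Cb)$, let $p_i$ be the trace along $\partial_i$ and
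let $X,Y,Z$ be the traces along the three curves. The following facts are
classical; see \cite[\S\S1--2]{CL} and \cite[\S5.1]{FM}.
\begin{itemize}
\item[(F1)] The traces satisfy (\ref{fricke}) with $\omega_X=p_1p_4+p_2p_3$,
$\omega_Y=p_2p_4+p_1p_3$, $\omega_Z=p_3p_4+p_1p_2$ and
$\omega_4=\sum p_i^2+\prod p_i$. Every $(\om,\omega_4)\in\Cb^4$ arises from some
$(p_i)$. For given $(p_i)$, every solution of (\ref{fricke}) arises from some
$\rho$.
\item[(F2)] A reducible $\rho$ gives a fixed point of $\bar\Lambda$. An
irreducible $\rho$ is determined up to conjugation by the seven traces.
\item[(F3)] The Dehn twists $T_X,T_Y,T_Z$ along the three curves act as
$(yz)^{\pm1}$, $(zx)^{\pm1}$, $(xy)^{\pm1}$. In the mapping class group fixing the
boundary pointwise, their product in a suitable order equals the product
$T_1T_2T_3T_4$ of the boundary twists.
\end{itemize}

\begin{lem}\label{lantern}
All coordinates of points of $O$ are cosines.
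\end{lem}

\begin{proof}
Choose $p_i=\lambda_i+\lambda_i^{-1}$ as in (F1). All points of $O$ come from
irreducible representations. Let $h:\Cb^*\to\Qb$ be any group homomorphism, and put
$v_i=h(\lambda_i)$. We will show that $v=(v_1,\dots,v_4)$ is zero.

The curve $\gamma_X$ cuts $\Sigma$ into two pairs of pants. Let $G,G'$ be the
images of their fundamental groups under $\rho$, and let
$C=\rho(\gamma_X)\in G\cap G'$. The twist $T_X$ leaves $\rho$ unchanged on the
first pair of pants and conjugates it by $C$ on the second. Its fixed points in
$O$ are the points with bad $X$.

\smallskip\emph{Step 1: a vector for each bad point.}
Let $B$ be the set of bad points whose bad coordinate is not $\pm2$. Take a point
of $B$ with, say, bad $X$. Then $T_X\rho=g\rho g^{-1}$ for some $g$, so $g$
centralizes $G$ and $g^{-1}C$ centralizes $G'$. One of these two matrices is not
scalar, hence $G$ or $G'$ is abelian. They are not both abelian, for otherwise
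$\rho$ would commute with $C$.

Let $i,k$ be the holes on the abelian side. In a common eigenbasis their
monodromies are $\mathrm{diag}(\lambda_i,\lambda_i^{-1})$ and
$\mathrm{diag}(\lambda_k^{\epsilon},\lambda_k^{-\epsilon})$, with
$\epsilon=\pm1$. Therefore
\begin{equation}\label{badvalue}
X=\lambda_i\lambda_k^{\epsilon}+(\lambda_i\lambda_k^{\epsilon})^{-1}.
\end{equation}
Attach to the point the vector $\alpha\in\Zb^4$ with $\alpha_i=1$,
$\alpha_k=\epsilon$ and the other entries zero. Up to sign, $\alpha$ determines
which coordinate is bad and its value. It then determines the point, because the
equations $2Y+XZ=\omega_Y$, $2Z+XY=\omega_Z$ have a unique solution when
$X\ne\pm2$. So distinct points of $B$ have non-proportional vectors.

\smallskip\emph{Step 2: the lantern relation.} We claim that
\begin{equation}\label{linear}
|O|\,v_i=\sum_B\alpha_i\,\langle\alpha,v\rangle\qquad\text{whenever }v_i\ne0.
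\end{equation}
Put the base point on $\partial_i$ and write $D_t=\mathrm{diag}(t,t^{-1})$. For
each $\rr\in O$ choose a representation $\rho_\rr$ with
$\rho_\rr(\partial_i)=D_{\lambda_i}$. As $\lambda_i\ne\pm1$, any other choice is
conjugate to it by some $D_t$, with $t$ unique up to sign. So for $f$ in the group
generated by the twists we can write $f\rho_\rr=D_t\,\rho_{f\rr}\,D_t^{-1}$ with
$t=t(f,\rr)$. Since $f$ commutes with conjugation,
\[
\chi(f)=\sum_{\rr\in O}h\bigl(t(f,\rr)\bigr)
\]
is a homomorphism to $\Qb$. A cycle of $f$ of length $n$ through $\rr$ contributes
$h(t(f^n,\rr))$ to this sum.

The twist $T_i$ conjugates $\rho$ by $D_{\lambda_i}$, and the other boundary
twists act trivially. Hence $\chi(T_1T_2T_3T_4)=|O|v_i$. To compute $\chi(T_X)$,
let the first pair of pants be the one with $\partial_i$, and let $\partial_k$ be
its other hole. With the same convention on the direction of twists,
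$C=\rho(\partial_i)\rho(\partial_k)$. There are four kinds of cycles.
\begin{itemize}
\item $X$ is good, of length $N$. The eigenvalues of $C$ are $-\eta^{\pm1}$, so
$C^N=\pm1$ and $T_X^N\rho=\rho$. The contribution is $0$.
\item $X=\pm2$ is bad. If $D_t$ were not scalar, then $G$, which commutes with it,
would be diagonal. This would give $C=\pm1$ and $T_X\rho=\rho$, a contradiction.
The contribution is $0$.
\item The point is in $B$ and $G'$ is abelian. Then $T_X\rho=\rho$ and
$\alpha_i=0$. The contribution is $0$.
\item The point is in $B$ and $G$ is abelian. Then $T_X\rho=C\rho C^{-1}$ with
$C=D_{\lambda_i\lambda_k^{\epsilon}}$. The contribution is
$v_i+\epsilon v_k=\alpha_i\langle\alpha,v\rangle$.
\end{itemize}
The same holds for $T_Y$ and $T_Z$, so (F3) gives (\ref{linear}).

\smallskip\emph{Step 3: conclusion.}
Multiply (\ref{linear}) by $v_i$ and sum over $i$. The Gram matrix of the vectors
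$\alpha$ has diagonal entries $2$ and other entries $0$ or $\pm1$, so its
eigenvalues are at most $|B|+1$. Thus
\[
|O|\,|v|^2=\sum_B\langle\alpha,v\rangle^2\le(|B|+1)\,|v|^2 .
\]
There are two good points, so $|B|\le|O|-2$, and $v=0$. Since $h$ was arbitrary,
every $\lambda_i$ is a root of unity. By (\ref{badvalue}), the bad coordinates are
cosines. The good ones are cosines by Lemma~\ref{sub}.
\end{proof}

\subsection{Bounds on suborbit lengths}
By Lemma~\ref{lantern}, the coordinates and the parameters are real algebraic
integers in a cyclotomic field. A Galois conjugate of $O$ is a finite orbit for
the conjugate parameters, with the same graph and the same lengths. In (\ref{sol})
we now have $b=\bar a$ and $a\ne0$.

\emph{Let $N$ be the largest length of a good coordinate of $O$.} Then $N\ge3$,
because two good points cannot both be $(0,0,0)$. After a permutation we may fix a
good coordinate $X$ of length $N$, and we use the notation of Lemma~\ref{sub} for
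its suborbit. With $\tilde w_j=w_j-c_j$, formula (\ref{sol}) gives
\begin{align}
(X^2-4)\,a&=(w_2-w_0)-\eta^{-1}(w_1-w_{-1}),\label{inta}\\
(4-X^2)\,|a|^2&=\tilde w_j^2+\tilde w_{j+1}^2+X\tilde w_j\tilde w_{j+1}.
\label{norma}
\end{align}

\begin{lem}\label{square}
For $c=c_Y,c_Z$ and every Galois automorphism $\sigma$,
\begin{equation}\label{ineq}
|\sigma c|+2|\sigma a|\le2 .
\end{equation}
If $N\ge4$ and $|a|=1$, then $O$ is a Cayley orbit.
\end{lem}

\begin{proof}
The orbit $\sigma O$ satisfies the same hypotheses as $O$, so we may take
$\sigma=1$. Suppose that $c\ge0$; the other case is symmetric. As $j$ runs over
the indices of the given parity, $a\eta^j$ runs over a regular $N$-gon. Choose $j$
with $|\arg(a\eta^j)|\le\pi/N$. Then
\[
w_j\ge c+2|a|\cos(\pi/N)\ge(c+2|a|)\cos(\pi/N).
\]
If $w_j$ is good, then $w_j\le2\cos(\pi/N)$ by the maximality of $N$, and
(\ref{ineq}) follows. If $w_j$ is bad, then $w_{j-1}=w_{j+1}$, so $a\eta^j$ is
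real. In this case $c+2|a|=w_j$, which is at most $2$ by Lemma~\ref{lantern}.

Now let $N\ge4$ and $a\bar a=1$. Then $c_Y=c_Z=0$, so $\omega_Y=\omega_Z=0$. The
first coordinate of $x\rr_j$ is
\[
\omega_X-X-w_jw_{j+1}=\omega_X-2\,\mathrm{Re}\,(a^2\eta^{2j+1}).
\]
It lies in $[-2,2]$ for all $j$, so $|\omega_X|\le2-2\cos(\pi/N)<1$. The same
holds for all conjugates of the algebraic integer $\omega_X$, so $\omega_X=0$. By
(\ref{norma}), the left side of (\ref{fricke}) equals $4$, that is, $\omega_4=0$.
\end{proof}

\emph{From now on $O$ is not a Cayley orbit.} For $N\ge4$, all conjugates of
$|a|^2$ then lie in the open interval $(0,1)$.

\begin{prop}\label{prime}
The length $N$ is prime or equal to $4$.
\end{prop}

\begin{proof}
Suppose that $N>4$ is composite. Let $\kappa$ be the geometric mean of the
conjugates of $4-X^2=|1-\eta^2|^2$. It equals $p^{2/\varphi(N)}$ if $N$ is a power
of a prime $p$, and $1$ otherwise. Hence $\kappa\le3^{1/3}<3/2$.

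If $t\ne0$ and $(4-X^2)t$ is an algebraic integer, the geometric mean of the
numbers $|\sigma t|$ is at least $1/\kappa$. Their arithmetic mean therefore
exceeds $2/3$. By (\ref{center}) and (\ref{inta}), this applies to $a$, and to
$c_Y$ and $c_Z$ if they are nonzero. Averaging (\ref{ineq}) over $\sigma$ thus
forces $c_Y=c_Z=0$. But then, by (\ref{norma}), it applies to $|a|^2$ and
$1-|a|^2$. These two numbers have positive conjugates and sum $1$, a
contradiction.
\end{proof}

\begin{prop}\label{values}
All coordinates of points of $O$ belong to
$\Cs_N=\{0,\pm1\}\cup\{2\cos(\pi k/N):k\in\Zb\}$.
\end{prop}

\begin{proof}
Put $K=\Qb(X)$. For $N\le4$ the coordinates lie in $K$ by Lemma~\ref{field}, and
$\Cs_N$ is the set of cosines in $K$.

Let $N=p\ge5$, and let $L$ be the field generated by the roots of unity of order
prime to $p$. Then $K\cap L=\Qb$. Each good coordinate lies in $K$ or in $L$, so
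all coordinates lie in $KL$. Write a coordinate as $\xi\xi'+(\xi\xi')^{-1}$, where
$\xi$ has $p$-power order and $\xi'$ has order prime to $p$. It is fixed by the
automorphism that fixes $L$ and inverts the roots of unity of $p$-power order. So
$\xi=1$ or $\xi'=\pm1$. In the second case $\xi+\xi^{-1}\in KL$ forces $\xi^p=1$.
Thus \emph{each coordinate lies in $L$ or in $\Cs_p$}, and it remains to show that
$O\subset K^3$.

The differences $f_k=w_{2k+2}-w_{2k}$ are not all zero, and they satisfy
\[
f_{k-1}+f_{k+1}=(X^2-2)f_k .
\]
Since $X^2-2\notin L$, this recurrence has no nonzero solution in $L$. So some
$w_{2m}$ is outside $L$, and hence in $K$. Let $\sigma$ fix $K$. All the numbers
$w_{2k}-\sigma w_{2k}$ lie in $L$, and their differences satisfy the same
recurrence. They are therefore equal to each other, and the one with $k=m$ is
zero. So all $w_{2k}$ lie in $K$. The same argument works for odd indices, and
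(\ref{rec}) gives $\omega_Y,\omega_Z\in K$.

If $w_{2m}$ is bad, then $\omega_X=2X+w_{2m}w_{2m+1}\in K$. If it is good, it has
length $p$, and the argument just given, applied to its suborbit, shows that
$\omega_X\in K$. Hence $O\subset K^3$.
\end{proof}

\emph{After a sign change and a Galois conjugation we may assume that
$X=2\cos(\pi/N)$.} For odd $N$ we then have $\eta^N=1$. In this case put
\[
u_j=c_Y+a\eta^j+\bar a\eta^{-j}\quad(j\in\Zb/N),\qquad d=c_Z-c_Y .
\]
Then $w_j=u_j$ for even $j$ and $w_j=u_j+d$ for odd $j$. All $u_j$ and $u_j+d$ lie
in $\Cs_N$, and
\begin{equation}\label{recu}
u_{j-1}+u_{j+1}+Xu_j=(2+X)c_Y .
\end{equation}

For $N=p\ge5$, the number $2+X=|1-\eta|^2$ generates the prime of $K$ above $p$,
with residue field $\mathbb F_p$, and $2-X$ is a unit. Modulo $2+X$, every element
of $\Cs_p$ other than $0,\pm1$ is congruent to $\pm2$.

\begin{prop}\label{modp}
If $N=p\ge5$, then $u_j\equiv q(j)$ modulo $2+X$, where $q$ is a polynomial over
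$\mathbb F_p$ of degree $1$ or $2$. Consequently $N\in\{3,4,5,7\}$.
\end{prop}

\begin{proof}
By (\ref{recu}), the second difference of $u_j$ is constant modulo $2+X$, so $q$
exists and has degree at most $2$. Suppose that $q$ is constant. Then (\ref{recu})
shows that $c_Y$ is an algebraic integer. By (\ref{norma}),
\[
(2-X)(2+X)|a|^2=(u_0-u_1)^2+(2+X)(u_0-c_Y)(u_1-c_Y),
\]
so $|a|^2$ is an algebraic integer too. This is impossible, as all its conjugates
lie in $(0,1)$. Hence $q$ takes at least $(p+1)/2$ values. They are among
$0,\pm1,\pm2$, so $p\le7$.
\end{proof}

\subsection{Enumeration}
Set $\phi=2\cos(\pi/5)$, $\psi=\phi-1=1/\phi$ and $s_k=2\cos(\pi k/7)$. Then
$\Cs_3=\{0,\pm1,\pm2\}$. To obtain $\Cs_4$, $\Cs_5$, $\Cs_7$ one adds,
respectively, $\pm\sqrt2$; $\pm\phi,\pm\psi$; and $\pm s_1,\pm s_2,\pm s_3$.

Up to equivalence we may negate the sequence $(w_j)$ and shift its index; an odd
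shift exchanges $Y$ and $Z$. There are two kinds of suborbits.

In a \emph{symmetric} suborbit, $a\eta^j$ is real for some $j$. We shift so that
$a$ is real. Then $w_j=w_{-j}=w_{2N-j}$, and we record the suborbit by the word
$w_0,\dots,w_N$. A shift by $N$ reverses this word. Its inner letters are good,
and so differ from $\pm2$.

Otherwise the suborbit is \emph{cyclic}, and all $w_j$ are good. Its $N$ values of
$Y$ are distinct, because $w_{j-k}=w_{j+k}$ with $N\nmid k$ would make $a\eta^j$
real. The same holds for $Z$.

\begin{lem}\label{words}
Up to negation and shift, the suborbit is one of the 38 listed in Table~1.
\end{lem}

\begin{proof}
\underline{$N=3$.} In a cyclic suborbit both $Y$ and $Z$ take the values $0,\pm1$.
So $d=0$, and the sequence repeats $0,1,-1$. A symmetric word is
$u_0,u_1+d,u_1,u_0+d$, and we may assume that $u_0>u_1$. The possible pairs
$(u_0,u_1)$, grouped into classes of translates, are
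\[
\{(0,-1),(1,0),(2,1)\},\qquad\{(1,-1),(2,0)\},\qquad\{(2,-1)\}.
\]
Up to reversal, a word is an unordered choice of two members of one class,
possibly equal. This gives $6+3+1$ words.

\smallskip\underline{$N=4$.} Here $w_j+w_{j+4}=2c_j$. In a cyclic suborbit the
four distinct values of $Y$ split into two pairs with equal sums. So they are
$\pm1,\pm\sqrt2$, and $c_Y=0$. Likewise $c_Z=0$. Then (\ref{rec}) gives
$\sqrt2\,w_1=\pm1\pm\sqrt2$, which is impossible.

In a symmetric word we may assume that $0<a<1$. We have
$w_0-w_2=w_2-w_4=2a$ and $w_3-w_1=2\sqrt2\,a$. One possibility is $2a=\sqrt2$,
$w_2=0$, $w_1=-1$. The other is $2a=1$, $w_2\in\{0,\pm1\}$,
$w_1\in\{0,-\sqrt2\}$; these six words are paired off by reversal combined with
negation. This gives $1+3$ words.

\smallskip\underline{$N=5$.} Take a cyclic suborbit, and suppose that $q$ is
quadratic. Shift so that $q$ is even. The distinct congruent numbers $u_1,u_{-1}$
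must form one of the pairs $\pm\{\psi,-\phi\}$, and so must $u_2,u_{-2}$. This
contradicts $u_2-u_{-2}=-\phi(u_1-u_{-1})$. So $q$ is linear. After a shift,
$u_0=0$ and $u_{\pm k}=\pm1$ for some $k$. Then $u_j+u_{-j}$ vanishes for $j=0$
and $j=k$, which gives $c_Y=0$. Likewise $c_Z=0$. The sequence repeats
$0,u,-\phi u,\phi u,-u$, where we may take $u=1$ or $u=\psi$.

A symmetric word is $u_0,u_1+d,u_2,u_2+d,u_1,u_0+d$. We may assume that $u_1<u_2$,
and (\ref{recu}) gives $u_0=\phi u_2-\psi u_1$. Among the 21 pairs $u_1<u_2$ in
$\{0,\pm\psi,\pm1,\pm\phi\}$, ten give $u_0\in\Cs_5$. One of the resulting triples
$(u_0,u_1,u_2)$ is $(2,-\phi,\psi)$, which has $a=1$ and is excluded. The others
form three classes of translates:
\begin{gather*}
\{(-\psi,-\phi,-1),\,(1,0,\psi),\,(2,1,\phi)\},\qquad
\{(0,-\phi,-\psi),\,(\psi,-1,0),\,(\phi,0,1)\},\\
\{(1,-\phi,0),\,(\phi,-1,\psi),\,(2,-\psi,1)\}.
\end{gather*}
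Each class gives six words, as for $N=3$.

\smallskip\underline{$N=7$.} The polynomial $q$ omits the values $3$ and $4$, so it
is quadratic. After a shift and a negation, $q(j)=\beta+\gamma j^2$ with $\gamma$
a non-square. The omitted values are $\beta+\{1,2,4\}$, so $\beta=2$. Choose
$k\in\{1,2,3\}$ with $\gamma k^2=-2$. Then $q(\pm k)=0$ and $q(\pm2k)=1$, so
$u_{\pm k}=0$ and $u_{\pm2k}=1$. The same reasoning applies to $u_j+d$, with the
same $\gamma$, so $d=0$. These values show that $a$ is real, and they determine
$a$ and $c_Y$. Each $k$ gives one word.
\end{proof}

The suborbit determines $\omega_Y$ and $\omega_Z$ through (\ref{rec}), so only
$\omega_X$ is left. Call a point \emph{admissible} if its coordinates lie in
$\Cs_N$ and any coordinate equal to $\pm2$ is bad. By Lemma~\ref{sub} and
Proposition~\ref{values}, every point of $O$ is admissible. The first coordinate
of $x\rr_j$ is
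\[
\omega_X-X-w_jw_{j+1}.
\]
The last column of Table~1 lists all $\omega_X$ for which every $\rr_j$ and every
$x\rr_j$ is admissible. If the word contains the letter $2$, there is only one
value to consider, since $x$ must fix the corresponding point. Each listed value
is followed by one of two things:
\begin{itemize}
\item a point in square brackets which is not admissible, so that the value is
excluded;
\item an arrow to the orbit that contains $\rr_0$, up to a symmetry. Bold numbers
refer to Table~2.
\end{itemize}

\begin{eg}
For the word $1,0,\psi,\psi,0,1$ the products $w_jw_{j+1}$ are $0$ and $\psi^2$.
So $t=\omega_X-\phi$ and $t-\psi^2$ both lie in $\Cs_5$, which gives
$t\in\{2,1,-\psi,-\phi\}$. For $t=2$ and $t=-\phi$ we meet the points $(2,1,0)$
and $(-2,\psi,\psi)$. They are moved by $y$, so they are not admissible. For
$t=-\psi$ we have $\omega_X=1$ and $zx\rr_0=(-\psi,1,\sqrt5)$, which is not
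admissible. For $t=1$ we have $\om=(\phi^2,\phi,\phi)$, and $\rr_0=(\phi,1,0)$
belongs to orbit~23.
\end{eg}

{\small
\begin{longtable}{|l|l|l|}
\caption{Suborbits of maximal length. A cyclic suborbit is given by one period in
parentheses.}\\
\hline $w_0,w_1,\dots$ & $\omega_Y,\ \omega_Z$ & $\omega_X$\\ \hline\endfirsthead
\hline $w_0,w_1,\dots$ & $\omega_Y,\ \omega_Z$ & $\omega_X$\\ \hline\endhead
\hline\endfoot
\multicolumn{3}{|c|}{$N=3$, $X=1$}\\ \hline
$0,-1,-1,0$ & $-2,\ -2$ & $3\orb{2}$;\quad $2\to$ IV;\quad $1\ [yx\rr_0]$\\
$1,0,0,1$ & $1,\ 1$ & $2\to$ III;\quad $1\orb{8}$;\quad $0\ [zx\rr_0]$\\
$2,1,1,2$ & $4,\ 4$ & $4\to$ IV\\
$0,0,-1,1$ & $-1,\ 0$ & $1\orb{1}$;\quad $0\orb{15}$\\
$0,1,-1,2$ & $0,\ 2$ & $0\orb{9}$\\
$1,1,0,2$ & $2,\ 3$ & $2\orb{2}$\\
$1,-1,-1,1$ & $-1,\ -1$ & $1\to$ IV\\
$2,0,0,2$ & $2,\ 2$ & $2\to$ III\\
$1,0,-1,2$ & $0,\ 1$ & $0\orb{3}$\\
$2,-1,-1,2$ & $0,\ 0$ & $0\to$ Cayley\\
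$(0,1,-1)$ & $0,\ 0$ & $2\orb{9}$;\quad $1\orb{15}$;\quad $0\orb{30}$\\ \hline
\multicolumn{3}{|c|}{$N=4$, $X=\sqrt2$}\\ \hline
$\sqrt2,-1,0,1,-\sqrt2$ & $0,\ 0$ & $\sqrt2\orb{4}$;\quad $0\orb{20}$\\
$1,0,0,\sqrt2,-1$ & $1,\ \sqrt2$ & $\sqrt2\orb{10}$;\quad $0\ [zx\rr_0]$\\
$2,0,1,\sqrt2,0$ & $3,\ 2\sqrt2$ & $2\sqrt2\orb{5}$\\
$2,-\sqrt2,1,0,0$ & $1,\ 0$ & $0\orb{21}$\\ \hline
\multicolumn{3}{|c|}{$N=5$, $X=\phi$}\\ \hline
$-\psi,-\phi,-1,-1,-\phi,-\psi$ & $-\phi^3,\ -\phi^3$ &
 $\phi^3\orb{14}$;\quad $2\phi,\phi^2,\phi\ [yx\rr_0]$\\
$1,0,\psi,\psi,0,1$ & $\phi,\ \phi$ & $\phi^2\orb{23}$;\quad $1\ [zx\rr_0]$\\
$2,1,\phi,\phi,1,2$ & $2\phi^2,\ 2\phi^2$ & $2\phi^2\orb{17}$\\
$-\psi,0,-1,\psi,-\phi,1$ & $-\phi,\ -1$ & $\phi\orb{38}$;\quad $0\ [zx\rr_1]$\\
$-\psi,1,-1,\phi,-\phi,2$ & $0,\ 1$ & $0\orb{42}$\\
$1,1,\psi,\phi,0,2$ & $2\phi,\ \phi+2$ & $2\phi\orb{29}$\\ \hline
$0,-\phi,-\psi,-\psi,-\phi,0$ & $-2\phi,\ -2\phi$ &
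 $\phi+2\orb{29}$;\quad $\phi^2,1\ [yx\rr_1]$\\
$\psi,-1,0,0,-1,\psi$ & $-1,\ -1$ &
 $\phi^2\orb{11}$;\quad $1\orb{39}$;\quad $\phi\ [zx\rr_0]$;\quad $0\ [yx\rr_1]$\\
$\phi,0,1,1,0,\phi$ & $\phi^2,\ \phi^2$ &
 $2\phi\orb{7}$;\quad $\phi^2\orb{27}$;\quad $\phi,1\ [zx\rr_0]$\\
$0,-1,-\psi,0,-\phi,\psi$ & $-\sqrt5,\ -2$ &
 $\sqrt5\orb{22}$;\quad $\phi,\psi\ [yx\rr_0]$\\
$0,0,-\psi,1,-\phi,\phi$ & $-\psi,\ 0$ & $0\orb{41}$\\
$\psi,0,0,1,-1,\phi$ & $\psi,\ 1$ &
 $\phi\orb{25}$;\quad $\psi\orb{37}$;\quad $0\ [yx\rr_2]$\\ \hline
$1,-\phi,0,0,-\phi,1$ & $-\phi,\ -\phi$ &
 $\phi\orb{19}$;\quad $1,\psi,0\ [yx\rr_1]$\\
$\phi,-1,\psi,\psi,-1,\phi$ & $\psi,\ \psi$ & $1\orb{37}$\\
$2,-\psi,1,1,-\psi,2$ & $2,\ 2$ & $2\orb{31}$\\
$1,-1,0,\psi,-\phi,\phi$ & $-\psi,\ -\psi^2$ &
 $\psi\orb{24}$;\quad $0\ [yx\rr_1]$\\
$1,-\psi,0,1,-\phi,2$ & $0,\ \psi^2$ & $0\orb{35}$\\
$\phi,-\psi,\psi,1,-1,2$ & $2\psi,\ 2-\psi$ & $2\psi\orb{28}$\\ \hline
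$(0,1,-\phi,\phi,-1)$ & $0,\ 0$ &
 $1\orb{42}$;\quad $\psi\orb{41}$;\quad $0\orb{44}$\\
$(0,\psi,-1,1,-\psi)$ & $0,\ 0$ &
 $\phi^2\orb{36}$;\quad $\phi\orb{40}$;\quad $0\orb{45}$\\ \hline
\multicolumn{3}{|c|}{$N=7$, $X=s_1$}\\ \hline
$s_2,0,1,s_3,s_3,1,0,s_2$ & $1+s_2,\ 1+s_2$ & none\\
$-s_3,s_1,0,1,1,0,s_1,-s_3$ & $1+s_1,\ 1+s_1$ & $1+s_1\orb{34}$\\
$-s_1,1,-s_2,0,0,-s_2,1,-s_1$ & $-s_2,\ -s_2$ & $s_1\ [zx\rr_1]$\\
\end{longtable}}

\subsection{List of finite orbits}\label{sslist}
Each row of Table~2 describes the orbit of its first point. It lists all points of
that orbit, up to the group $H$ of symmetries that fix $\om$. The numbers in
parentheses stand for the Galois conjugate orbits. For the rows over
$\Qb(\sqrt5)$, conjugation is $\phi\mapsto-\psi$, $\psi\mapsto-\phi$. The numbering
and the first points agree with \cite[Table~4]{LT}.

{\footnotesize
\begin{longtable}{|l|c|l|>{\raggedright\arraybackslash}p{7.4cm}|}
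\caption{The 45 exceptional orbits.}\\
\hline orbit & size & $(\om;\,4-\omega_4)$ & points up to $H$\\ \hline\endfirsthead
\hline orbit & size & $(\om;\,4-\omega_4)$ & points up to $H$\\ \hline\endhead
1 & 5 & $(0,1,1;0)$ & $(-1,1,1)$, $(0,1,1)$, $(0,1,0)$, $(0,0,0)$\\ \hline
2 & 5 & $(3,2,2;-3)$ & $(1,1,1)$, $(1,0,1)$, $(2,0,1)$\\ \hline
3 & 6 & $(1,0,0;2)$ & $(0,1,1)$, $(0,1,-1)$, $(2,1,-1)$\\ \hline
4 & 6 & $(\sqrt2,0,0;1)$ & $(\sqrt2,1,-\sqrt2)$, $(\sqrt2,1,0)$, $(0,1,0)$\\ \hline
5 & 6 & $(3,2\sqrt2,2\sqrt2;-4)$ & $(0,\sqrt2,\sqrt2)$, $(1,\sqrt2,\sqrt2)$,
 $(1,0,\sqrt2)$, $(2,0,\sqrt2)$\\ \hline
7 (6) & 6 & $(2\phi,\phi^2,\phi^2;-\phi^3)$ & $(\psi,1,1)$, $(\phi,1,1)$,
 $(\phi,0,1)$, $(\phi,0,\phi)$\\ \hline
8 & 7 & $(1,1,1;0)$ & $(0,0,0)$, $(1,0,0)$, $(1,1,0)$\\ \hline
9 & 8 & $(2,0,0;0)$ & $(2,1,-1)$, $(1,1,-1)$, $(1,1,0)$\\ \hline
10 & 8 & $(1,\sqrt2,\sqrt2;0)$ & $(0,0,0)$, $(1,0,0)$, $(1,\sqrt2,0)$,
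 $(0,\sqrt2,0)$, $(0,\sqrt2,\sqrt2)$, $(-1,\sqrt2,\sqrt2)$\\ \hline
11 (12) & 8 & $(\phi^2,1,1;-\phi)$ & $(1,0,0)$, $(\phi,0,0)$, $(1,1,0)$,
 $(\phi,1,0)$, $(\phi,1,-\psi)$\\ \hline
14 (13) & 9 & $(\phi^3,\phi^3,\phi^3;-1-5\phi)$ & $(\psi,\phi,\phi)$,
 $(1,\phi,\phi)$, $(1,1,\phi)$\\ \hline
15 & 10 & $(1,0,0;1)$ & $(1,1,-1)$, $(1,1,0)$, $(0,1,0)$\\ \hline
17 (16) & 10 & $(2\phi^2,2\phi^2,2\phi^2;-2-7\phi)$ & $(\phi,\phi,\phi)$,
 $(1,\phi,\phi)$, $(1,2,\phi)$\\ \hline
19 (18) & 10 & $(\phi,\phi,\phi;0)$ & $(0,0,0)$, $(\phi,0,0)$, $(\phi,\phi,0)$,
 $(\phi,\phi,-1)$\\ \hline
20 & 12 & $(0,0,0;3)$ & $(-1,\sqrt2,\sqrt2)$, $(-1,0,\sqrt2)$\\ \hline
21 & 12 & $(1,0,0;2)$ & $(2,\sqrt2,-\sqrt2)$, $(1,\sqrt2,-\sqrt2)$,
 $(1,\sqrt2,0)$, $(0,\sqrt2,0)$\\ \hline
22 & 12 & $(2,\sqrt5,\sqrt5;-2)$ & $(\phi,\psi,\psi)$, $(0,\psi,\psi)$,
 $(0,\phi,\psi)$, $(0,\phi,\phi)$, $(-\psi,\phi,\phi)$, $(1,\phi,\psi)$,
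 $(1,0,\psi)$, $(1,0,\phi)$\\ \hline
23 (24) & 12 & $(\phi^2,\phi,\phi;-\sqrt5)$ & $(\psi,\psi,\psi)$,
 $(\phi,\psi,\psi)$, $(\phi,0,\psi)$, $(\phi,0,1)$, $(1,0,\psi)$, $(1,0,1)$,
 $(1,1,\psi)$\\ \hline
25 & 12 & $(\phi,\psi,1;0)$ & $(0,0,0)$, $(\phi,0,0)$, $(0,\psi,0)$, $(0,0,1)$,
 $(\phi,\psi,0)$, $(\phi,0,1)$, $(0,\psi,1)$, $(\phi,-1,1)$, $(\phi,-1,\phi)$,
 $(1,-1,1)$, $(1,\psi,1)$, $(1,\psi,-\psi)$\\ \hline
27 (26) & 15 & $(\phi^2,\phi^2,\phi^2;-2\phi)$ & $(0,\phi,\phi)$, $(0,1,\phi)$,
 $(0,1,1)$, $(1,1,\phi)$\\ \hline
29 (28) & 15 & $(\phi+2,2\phi,2\phi;-1-3\phi)$ & $(\phi,\psi,\psi)$,
 $(\phi,\phi,\psi)$, $(\phi,\phi,0)$, $(2,\phi,0)$, $(1,\phi,\psi)$, $(1,\phi,1)$,
 $(1,1,\psi)$, $(2,1,\psi)$\\ \hline
30 & 16 & $(0,0,0;2)$ & $(-1,-1,-1)$, $(0,1,1)$\\ \hline
31 & 18 & $(2,2,2;-1)$ & $(2,\phi,-\psi)$, $(1,\phi,-\psi)$, $(1,1,-\psi)$,
 $(1,1,\phi)$\\ \hline
34 (32, 33) & 18 & $(1{+}s_1,1{+}s_1,1{+}s_1;-2s_1)$ & $(-s_3,s_1,s_1)$,
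 $(0,s_1,s_1)$, $(0,1,s_1)$, $(0,1,1)$, $(1,1,s_1)$\\ \hline
36 (35) & 20 & $(\phi^2,0,0;-2\psi)$ & $(2,1,-1)$, $(\phi,1,-1)$,
 $(\phi,1,-\psi)$, $(\phi,\psi,0)$, $(1,\psi,0)$, $(1,\psi,-\psi)$,
 $(2,\psi,-\psi)$\\ \hline
38 (37) & 20 & $(1,\phi,\phi;-\psi)$ & $(-1,\phi,\phi)$, $(-\psi,\phi,\phi)$,
 $(-\psi,1,\phi)$, $(-\psi,1,\psi)$, $(1,1,\psi)$, $(1,1,0)$, $(1,\psi,0)$,
 $(0,1,0)$, $(0,\psi,0)$, $(0,1,\phi)$, $(0,\psi,\phi)$\\ \hline
39 & 24 & $(1,1,1;1)$ & $(\phi,0,0)$, $(-\psi,0,0)$, $(\phi,1,0)$, $(-\psi,1,0)$,
 $(\phi,1,-\psi)$\\ \hline
41 (40) & 30 & $(\psi,0,0;\phi^2)$ & $(-1,-1,-1)$, $(-1,1,0)$, $(\psi,1,1)$,
 $(\psi,1,-\phi)$, $(\psi,\phi,0)$, $(0,\phi,0)$, $(\phi,1,0)$, $(\phi,1,-\phi)$,
 $(\phi,\phi,-\phi)$\\ \hline
42 & 36 & $(1,0,0;2)$ & $(2,\phi,-\phi)$, $(\phi,\phi,-\phi)$, $(\phi,1,-\phi)$,
 $(\phi,1,0)$, $(-\psi,1,0)$, $(-\psi,1,\psi)$, $(-\psi,\psi,-\psi)$,
 $(2,\psi,-\psi)$, $(1,1,\psi)$, $(1,1,-\phi)$, $(1,\psi,-\phi)$\\ \hline
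44 (43) & 40 & $(0,0,0;\phi+2)$ & $(-\phi,-\phi,-\phi)$, $(-1,\phi,\phi)$,
 $(0,1,\phi)$\\ \hline
45 & 72 & $(0,0,0;3)$ & $(0,\phi,\psi)$, $(-1,\phi,\psi)$, $(1,1,\psi)$,
 $(1,1,-\phi)$\\ \hline
\end{longtable}}

\begin{thm}[Lisovyy--Tykhyy]\label{main}
An orbit of the action (\ref{action}) is finite if and only if it is equivalent to
one of the following:
\begin{itemize}
\item an orbit of type I, II, III or IV from Lemma~\ref{small};
\item one of the 45 exceptional orbits of Table~2;
\item a Cayley orbit, generated from a point (\ref{cayley}) with $\om=0$.
\end{itemize}
The exceptional orbits are inequivalent to each other and to the other orbits in
this list.
\end{thm}

\begin{proof}
Types I--IV and the Cayley orbits were shown to be finite in
Subsection~\ref{ssgraph}. In each row of Table~2, substitution in (\ref{action})
shows that $x,y,z$ send the listed points to listed points, up to $H$, and that
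all of them are reached from the first. So these orbits and their Galois
conjugates are finite.

An element of $H$ preserves an orbit if it fixes one of its points or sends it to
a neighbor. Such elements generate $H$ in all rows except 4 and 20, so the size is
the number of $H$-images of the listed points. In rows 4 and 20 these images split
into two and three equivalent orbits, according to which coordinate is $\pm1$
throughout.

The 45 orbits are distinguished by their sizes together with $(\om,\omega_4)$ up
to symmetry. Each has more than four points and $(\om,\omega_4)\ne0$, so none is
of type I--IV or a Cayley orbit. In a row without parentheses, the conjugate of
the first point is again in the list, up to a symmetry taking the conjugate of
$\om$ to $\om$. Hence the set of 45 equivalence classes is stable under Galois
conjugation.

Conversely, let $O$ be a finite orbit that is neither of type I--IV nor a Cayley
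orbit. By Lemma~\ref{small} it has two good points. By Proposition~\ref{modp} and
Lemma~\ref{words}, some Galois conjugate of $O$ is equivalent to an orbit
containing a suborbit from Table~1. The last column of that table identifies this
orbit with one from Table~2. So $O$ itself is equivalent to an exceptional orbit.
\end{proof}

\section{Algebraic Painlev\'e VI solutions}

A branch of a solution of Painlev\'e~VI with parameters $\theta_1,\dots,\theta_4$
determines a point of the surface (\ref{fricke}), where $p_i=2\cos\pi\theta_i$ in
(F1). If the solution is algebraic, this point has a finite orbit under the even
words, which form a subgroup of index two in $\bar\Lambda$. Its
$\bar\Lambda$-orbit is therefore one of those in Theorem~\ref{main}. This is the
statement from which \cite[\S3]{LT} deduces the list of algebraic solutions up to
parameter equivalence. We refer to that paper for the deduction and for the
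explicit curves.

The proof of Lemma~\ref{lantern} also shows, independently of the tables, that all
$\theta_i$ are rational whenever the orbit is finite and has at least five points.

\begin{thebibliography}{99}
\bibitem{AM} G.~Anderson, G.~Moore, \emph{Rationality in conformal field theory},
Comm. Math. Phys. \textbf{117} (1988), 441--450.
\bibitem{B} P.~Boalch, \emph{Towards a non-linear Schwarz's list}, in: The many
facets of geometry, Oxford Univ. Press, 2010, 210--236.
\bibitem{BM} S.~Bronstein, A.~Maret, \emph{Tykhyy's conjecture on finite mapping
class group orbits}, arXiv:2409.04379.
\bibitem{CL} S.~Cantat, F.~Loray, \emph{Holomorphic dynamics, Painlev\'e VI
equation and character varieties}, arXiv:0711.1579; see also Ann. Inst. Fourier
\textbf{59} (2009), 2927--2978.
\bibitem{DM} B.~Dubrovin, M.~Mazzocco, \emph{Monodromy of certain Painlev\'e-VI
transcendents and reflection groups}, Invent. Math. \textbf{141} (2000), 55--147.
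\bibitem{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups},
Princeton Univ. Press, 2012.
\bibitem{I} K.~Iwasaki, \emph{On algebraic solutions to Painlev\'e VI}, RIMS
K\^oky\^uroku Bessatsu \textbf{B37} (2013), 49--67; arXiv:0809.1482.
\bibitem{LLL} Y.~H.~J.~Lam, A.~Landesman, D.~Litt, \emph{Finite braid group orbits
on $SL_2$-character varieties}, arXiv:2308.01376.
\bibitem{LT} O.~Lisovyy, Y.~Tykhyy, \emph{Algebraic solutions of the sixth
Painlev\'e equation}, J. Geom. Phys. \textbf{85} (2014), 124--163;
arXiv:0809.4873.
\bibitem{V} C.~Vafa, \emph{Toward classification of conformal theories}, Phys.
Lett. B \textbf{206} (1988), 421--426.
\end{thebibliography}

\end{document}
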